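# A short proof that Penner-type symplectomorphisms have positive Floer-theoretic entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Kwon proved that a Penner-type product of Dehn twists along an $A_k$-configuration in a Liouville domain has positive Floer-theoretic entropy. We give a short proof that uses neither Smith theory nor surface dynamics. A count of annuli bounds fixed point Floer homology from below by a Lagrangian Floer group, provided two multiplication maps are injective. Injectivity and exponential growth then follow together from Seidel's exact triangle by linear algebra.

## 1. Introduction

Let $(W,\lambda)$ be a Liouville domain, and let $\mathrm{Symp}(W,\lambda)$ be the group of exact symplectomorphisms supported in its interior. All Floer groups are ungraded, with coefficients in $\mathbb F=\mathbb Z/2$. Write $HF(\psi)$ for the fixed point Floer homology of $\psi$, defined with small positive slope at the boundary. Its dimension depends only on the conjugacy class of $[\psi]$ in $\pi_0\mathrm{Symp}(W,\lambda)$; see [U]. The *Floer-theoretic entropy* is
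$$h_{\rm Floer}(\phi)=\limsup_{m\to\infty}\tfrac1m\log\dim HF(\phi^m).$$

Let $T$ be a finite tree with at least two vertices, and write $i\sim j$ for adjacency. Let $(L_i)_{i\in T}$ be Lagrangian spheres in the interior of $W$, with arbitrary parametrisations. Assume that distinct $L_i$ and $L_j$ meet transversely in one point if $i\sim j$, and are disjoint otherwise. If $\dim W=2$ we take the circles to be exact, so that their Dehn twists are exact (see also the final remark).

Call each vertex *positive* or *negative*, so that adjacent vertices have opposite signs. Let $\tau_j$ be the Dehn twist along $L_j$. Put $g_j=\tau_j$ for positive $j$ and $g_j=\tau_j^{-1}$ for negative $j$. A product
$$\phi=g_{j_1}\cdots g_{j_N}$$
in which every vertex occurs is of *Penner type*. Let $E_j$ be the endomorphism of $\mathbb R^T$ that adds the $j$-th coordinate to each adjacent coordinate. Let $\Lambda$ be the spectral radius of $P=E_{j_1}\cdots E_{j_N}$.

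**Theorem.** *If $\phi$ is of Penner type, then*
$$\dim HF(\phi^m)\ge F_{2m-1}\qquad\text{for all } m\ge2,$$
*where $F_1=F_2=1,\ F_3=2,\dots$ are the Fibonacci numbers. Moreover,*
$$h_{\rm Floer}(\phi)\ \ge\ \log\Lambda\ \ge\ \log\frac{3+\sqrt5}{2}\ >\ 0 .$$

When $T$ is a path with $k\ge 2$ vertices, this contains the main theorem of Kim and Kwon [KK, Theorem A].

### Previous results

The proof in [KK] has three stages.

1. A Morse–Bott analysis of twisted Floer trajectories gives a local-to-global triangle for $HF(\phi)$. This reduces the problem to the $A_k$ Milnor fibre.
2. The group $HF(\phi)$ is identified with a Lagrangian Floer group in a product. The Seidel–Smith localisation theorem [SS], whose hypothesis is checked by $K$-theory, is applied to a sequence of involutions. This reduces the problem to a surface.
3. Penner's construction of pseudo-Anosov maps [P] and Cotton-Clay's computation of their Floer homology [C] give positivity.

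The number $\Lambda$ is Penner's stretch factor, so that argument gives the same rate as ours. Lee [L] then proved that, on Weinstein manifolds, Floer-theoretic entropy is at most categorical entropy. Using the Kim–Kwon method for the lower bound, he deduced equality for Penner-type maps of plumbings. I know of no other proof of the lower bound that covers all dimensions.

Much more is known about *Lagrangian* Floer ranks under Dehn twists; see Khovanov–Seidel [KS], Keating [Ke], Bae–Choa–Jeong–Karabas–Lee [BCJKL] and Gong–Wang–Xue [GWX1, GWX2]. In particular, Keating tracks ranks through Seidel's triangle, and [GWX2] obtains a linear recurrence for ranks on K3 surfaces from the vanishing of products in that triangle. Section 4 is in the same spirit. Growth of Lagrangian Floer groups does not by itself bound $HF(\phi^m)$ from below.

### What is new

The contribution is the proof, which needs none of the three stages above. It rests on two observations.

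- A general criterion (Proposition 2) gives $\dim HF(\psi)\ge\dim HF(L,\psi K)$ directly in $W$, whenever two multiplication maps are injective.
- For Penner-type words, the induction that computes the Lagrangian ranks also proves this injectivity (Lemma 4).

Apart from the foundations of exact Floer theory, the only theorem we quote is Seidel's triangle for a single twist acting on a single Lagrangian.

## 2. Standard facts

Below, Lagrangians are closed, connected, exact, and contained in the interior of a Liouville domain. They form a category with morphism spaces $HF(X,Y)$, on which exact symplectomorphisms act. The product of $u\in HF(X,Y)$ and $v\in HF(Y,Z)$ is written $vu$.

**(F1) Duality** [S2, Sections 8 and 12]. There is a ring isomorphism $HF(X,X)\cong H^*(X;\mathbb F)$. The pairing $(v,u)\mapsto\int_X vu$ between $HF(Y,X)$ and $HF(X,Y)$ is perfect.

**(F2) Seidel's triangle** [S1], [S2, Corollary 17.17]. For a parametrised Lagrangian sphere $S$ and a Lagrangian $X$, there is an exact triangle
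$$HF(S,X)\otimes S\xrightarrow{\ \rm ev\ }X\xrightarrow{\ \nu\ }\tau_SX\longrightarrow HF(S,X)\otimes S$$
in the derived Fukaya category. Applying $HF(Z,-)$ or $HF(-,Z)$ gives an exact triangle of vector spaces. We use this only for spheres in a tree plumbing, where gradings exist, and we forget the gradings.

**(F3) Locality** [S2, Lemma 7.5], [AS, Lemma 7.2]. Let $U\subset W$ be a codimension-zero embedding of Liouville domains whose Liouville forms differ by an exact form. By a maximum principle, Floer groups and products of Lagrangians in $U$ are the same whether computed in $U$ or in $W$.

## 3. A lower bound for fixed point Floer homology

The next lemma is a form of the Cardy relation. See [A1] for the untwisted relation, and the work of Bai and Seidel [BS] for a version twisted by an automorphism. We include a proof of the case we need. It uses only the usual transversality, compactness and gluing for exact Floer theory.

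**Lemma 1.** *Let $L,K\subset W$ be Lagrangians and let $\psi\in\mathrm{Symp}(W,\lambda)$. The bilinear form*
$$\beta(a,b)=\operatorname{tr}\big(HF(L,K)\to HF(L,K),\ z\mapsto b\,\psi(z)\,a\big)$$
*on $HF(L,\psi L)\times HF(\psi K,K)$ has rank at most $\dim HF(\psi)$.*

*Proof.* The differential of $CF(\psi)$ counts solutions of Floer's equation with $u(s,t+1)=\psi(u(s,t))$, for data satisfying $\psi^*(H_{t+1},J_{t+1})=(H_t,J_t)$. On a collar of $\partial W$ with radial coordinate $R$, the $J_t$ are of contact type and $H_t=\delta R+\text{const}$ for a small $\delta>0$. Take the collar disjoint from $L$, $K$ and the support of $\psi$. For pairs of Lagrangians, use Hamiltonians that vanish on the collar. For $(\psi L,\psi K)$, use the push-forward of the Floer data for $(L,K)$.

*The count.* Remove the points $(0,n)$ and $(1,n+\frac12)$, $n\in\mathbb Z$, from $[0,1]\times\mathbb R$, and call the result $\widetilde A$. Its quotient $A$ by $t\mapsto t+1$ is an annulus with one puncture on each boundary circle. Consider maps $u:\widetilde A\to W$ with
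$$u(s,t+1)=\psi(u(s,t)),\qquad u(0,t)\in K\ \ (0<t<1),\qquad u(1,t)\in L\ \ (|t|<\tfrac12),$$
that solve $(du-\mathcal Y)^{0,1}=0$. Here we choose a complex structure on $A$ and generic perturbation data $(\mathcal Y,J)$ as in [S2, Section 8]. The data are $\psi$-equivariant and agree with the Floer data near the punctures. The puncture $(1,\frac12)$ takes an input $a\in CF(L,\psi L)$, and the puncture $(0,1)$ takes an input $b\in CF(\psi K,K)$.

On the collar we require $J$ to be of contact type and $\mathcal Y=X_{\delta R}\otimes\gamma$. Here $\gamma$ is a closed $1$-form on $A$ that is cohomologous to $dt$ and vanishes near the punctures. Since $d\gamma=0$, the function $R\circ u$ is subharmonic wherever $u$ lies in the collar. The boundary values and limits of $u$ avoid the collar, so $u$ does too. Exactness of $L$, $K$ and $\psi$ bounds the energy and excludes bubbling.

Let $N(a,b)\in\mathbb F$ be the count of rigid solutions. The space of choices is connected. By the usual cobordism argument, $N$ therefore induces a bilinear form on cohomology that is independent of the choices. We compute it in two ways, for cocycles $a$ and $b$.

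*Stretching along the circle $s=\frac12$.* On the neck use the data $(H_t,J_t)$, so that $\gamma=dt$ there. The annulus breaks into two half-cylinders, each with one boundary puncture. Counting solutions on the half with boundary on $K$ gives a cycle $\kappa(b)\in CF(\psi)$. The other half gives a cocycle $\ell(a):CF(\psi)\to\mathbb F$. By gluing, $N(a,b)=\langle\ell(a),\kappa(b)\rangle$. Thus $N$ factors through the pairing of $HF(\psi)^*$ with $HF(\psi)$, and its rank is at most $\dim HF(\psi)$.

*Stretching along the arcs $t=\frac14$ and $t=\frac34$.* On the two necks use the Floer data for $(L,K)$ and $(\psi L,K)$, and take $\gamma$ supported in $0<t<\frac14$. The annulus breaks into two triangles.

- The triangle $\frac34\le t\le\frac54$ defines the map $CF(\psi L,\psi K)\to CF(\psi L,K)$, $z'\mapsto bz'$.
- The triangle $\frac14\le t\le\frac34$ defines the map $CF(\psi L,K)\to CF(L,K)$, $z''\mapsto z''a$.

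The ends at $t=\frac14$ and $t=\frac54$ are identified by $\psi$. By gluing, $N(a,b)$ is the sum, over generators $z$ of $C=CF(L,K)$, of the coefficient of $z$ in $(b\,\psi(z))\,a$. This is the trace of a chain map of $C$. It equals the trace on cohomology, because the equal contributions of $\operatorname{im}d$ and $C/\ker d$ cancel modulo $2$. Hence $N=\beta$. ∎

**Proposition 2.** *Let $L,K\subset W$ be Lagrangians meeting transversely in one point, and let $x\in HF(L,K)$ and $y\in HF(K,L)$ be the generators. Let $\psi\in\mathrm{Symp}(W,\lambda)$. Suppose that both of the following maps are injective:*

1. $HF(L,\psi K)\to HF(K,\psi K)$, $\ u\mapsto uy$;
2. $HF(K,\psi^{-1}L)\to HF(L,\psi^{-1}L)$, $\ v\mapsto vx$.

*Then $\dim HF(\psi)\ge\dim HF(L,\psi K)$.*

*Proof.* Since $HF(L,K)=\mathbb Fx$, we have $b\,\psi(x)\,a=\beta(a,b)\,x$.

Applying $\psi$ to (2) shows that $v\mapsto v\,\psi(x)$ is injective on $HF(\psi K,L)$. By (F1), its transpose is
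$$f:HF(L,\psi L)\to HF(L,\psi K),\qquad f(a)=\psi(x)\,a,$$
so $f$ is surjective.

If $f(a)\ne0$, then $f(a)y\ne0$ by (1). By (F1) there is then a class $b\in HF(\psi K,K)$ with $b\,f(a)\,y\neq0$, and so $\beta(a,b)\ne0$. Hence $\operatorname{rk}\beta\ge\operatorname{rk}f=\dim HF(L,\psi K)$. Now apply Lemma 1. ∎

## 4. Lagrangian Floer groups under Penner-type words

It is convenient for every twisted sphere to have at least two neighbours. By Weinstein's neighbourhood theorem, $\bigcup L_i$ has a neighbourhood $U$ that is a plumbing of small disc cotangent bundles, and $U$ is a Liouville domain (see [A2]). Plumb one extra copy of $T^*S^n$ onto each leaf of $T$, where $2n=\dim W$. This gives a plumbing $W'\supset U$ along a larger tree $T'$. Extend the alternating signs to $T'$.

The domain $U$ retracts onto a tree of spheres, and all three Liouville forms are exact on each sphere. So (F3) applies to both $U\subset W$ and $U\subset W'$. **In this section we work in $W'$.**

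We twist only along vertices $j\in T$. Choose each $\tau_j$ supported in $U$ and very close to $L_j$. Then non-adjacent twists commute, and $\tau_jL_i=L_i$ whenever $i\not\sim j$, including $i=j$. This choice does not change $[\phi]$.

For $i\sim j$ in $T'$, let $x_{ij}$ be the generator of $HF(L_i,L_j)$. For a Lagrangian sphere $X$, put
$$r_i(X)=\dim HF(L_i,X),\qquad \rho^X_{ij}:HF(L_j,X)\to HF(L_i,X),\quad u\mapsto u\,x_{ij}.$$
If $i\neq i'$ are neighbours of $j$, then $HF(L_i,L_{i'})=0$. Hence
$$\rho^X_{ij}\,\rho^X_{ji'}=0. \tag{$*$}$$

**Lemma 3.** *Let $j\in T$ and $Y=\tau_jX$.*

*(a) If $i\not\sim j$, then $r_i(Y)=r_i(X)$.*

*(b) If $i\sim j$, then*
$$r_i(Y)=r_i(X)+r_j(X)-2\operatorname{rk}\rho^X_{ij},\qquad r_i(X)=r_i(Y)+r_j(Y)-2\operatorname{rk}\rho^Y_{ji},$$
*and therefore $\operatorname{rk}\rho^X_{ij}+\operatorname{rk}\rho^Y_{ji}=r_j(X)=r_j(Y)$.*

*(c) There are maps $\nu_i:HF(L_i,X)\to HF(L_i,Y)$ that commute with the maps $\rho$. The map $\nu_i$ is bijective if $i\ne j$ and $i$ has the same sign as $j$.*

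*Proof.* Part (a) holds because $\tau_jL_i=L_i$.

Apply $HF(L_i,-)$ to the triangle (F2) with $S=L_j$, and let $\nu_i$ be left multiplication by $\nu$. If $L_i$ and $L_j$ are disjoint, the first term vanishes, which gives (c). If $i\sim j$, the first map is $\rho_{ij}^X$, which gives the first formula in (b).

For the second formula, apply $HF(-,Y)$ to the triangle $L_j\xrightarrow{x_{ji}}L_i\to\tau_jL_i$ and use $HF(\tau_jL_i,Y)\cong HF(L_i,X)$. Adding the two formulas gives the last identity. ∎

Call $X$ **good** if $\rho^X_{ab}=0$ for every edge $a\sim b$ of $T'$ with $a$ negative and $b$ positive.

**Lemma 4.** *Let $X$ be good, let $j\in T$, and put $X'=g_jX$. Then $X'$ is good, and*
$$r_i(X')=\begin{cases}r_i(X)+r_j(X)& \text{if } i\sim j,\\ r_i(X)&\text{otherwise.}\end{cases}$$
*If $j$ is negative, then $\rho^{X'}_{ij}$ is injective for every $i\sim j$.*

*Proof.* *Suppose $j$ is positive*, so that $X'=\tau_jX$. For every $i\sim j$ we have $\rho^X_{ij}=0$. Lemma 3 gives the rank formula and shows that $\rho^{X'}_{ji}$ is surjective for every $i\sim j$. Given $i\sim j$, choose another neighbour $i'$ of $j$. Since $\rho_{ji'}^{X'}$ is surjective, $(*)$ gives $\rho^{X'}_{ij}=0$.

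Now let $a\sim b$ be an edge with $b\neq j$ positive. Then $\nu_b$ is bijective and $\rho^{X'}_{ab}\nu_b=\nu_a\rho^X_{ab}=0$. So $X'$ is good.

*Suppose $j$ is negative*, so that $X=\tau_jX'$. For every $i\sim j$ we have $\rho^X_{ji}=0$. Lemma 3, applied to the pair $(X',X)$, gives the rank formula and shows that $\rho^{X'}_{ij}$ is injective for every $i\sim j$. Given $i\sim j$, choose another neighbour $i'$ of $j$. Since $\rho^{X'}_{i'j}$ is injective, $(*)$ gives $\rho^{X'}_{ji}=0$.

Now let $a\sim b$ be an edge with $a\ne j$ negative. Then $\nu_a$ is bijective and $\nu_a\rho^{X'}_{ab}=\rho^X_{ab}\nu_b=0$. So $X'$ is good. ∎

It remains to start the induction.

**Lemma 5.** *Let $p\in T$ be positive. Let $w$ be a word in the $g_j$, $j\in T$, containing a letter whose index is adjacent to $p$. Then $wL_p$ is good, and $r_i(wL_p)\ge1$ for $i=p$ and for all $i\sim p$.*

*Proof.* Letters whose index is not adjacent to $p$ fix $L_p$. By Lemma 4, it therefore suffices to treat $M=\tau_q^{-1}L_p$, where $q\in T$ and $q\sim p$. Let $p'$ range over the neighbours of $q$ other than $p$, and let $q'$ range over the neighbours of $p$ other than $q$.

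The rank $r_i(L_p)$ is $2$ for $i=p$, is $1$ for $i\sim p$, and is $0$ otherwise. For $i\sim p$, both $\rho^{L_p}_{ip}$ and $\rho^{L_p}_{pi}$ have rank one. Indeed, the first sends the unit to $x_{ip}$. The second sends $x_{ip}$ to $x_{ip}x_{pi}$, which is nonzero by (F1).

Apply Lemma 3 to $L_p=\tau_qM$. Parts (a) and (b) give $r_i(M)=1$ for $i=p,q,p',q'$, and $r_i(M)=0$ for all other $i$. So we need only show that $\rho^M_{qp}$, $\rho^M_{qp'}$ and $\rho^M_{q'p}$ vanish.

Since $\rho^{L_p}_{qp'}$ has zero source, part (b) gives $\rho^M_{p'q}\neq0$. Part (c) gives $\nu_p\,\rho^M_{pq'}=\rho^{L_p}_{pq'}\,\nu_{q'}\ne0$. Thus $\rho^M_{p'q}$ and $\rho^M_{pq'}$ are isomorphisms between one-dimensional spaces. At least one $p'$ exists, so $(*)$ gives $\rho^M_{qp}=0$.

Finally, for any edge $i\sim j$, the element $x_{ji}x_{ij}$ of $HF(L_i,L_i)\cong\mathbb F[t]/(t^2)$ is not a unit, because left multiplication by it factors through the line $HF(L_i,L_j)$. It is therefore nilpotent, and so is $\rho^M_{ij}\rho^M_{ji}$. A nilpotent endomorphism of a line is zero, so
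$$\rho^M_{p'q}\,\rho^M_{qp'}=0\qquad\text{and}\qquad\rho^M_{pq'}\,\rho^M_{q'p}=0 .$$
Hence $\rho^M_{qp'}=0$ and $\rho^M_{q'p}=0$. ∎

## 5. Proof of the theorem

**Step 1: normalising the word.** Take a leaf of $T$ and its neighbour in $T$. Call these two vertices $p$ and $q$, where $p$ is the positive one. The letter of the leaf commutes with every letter except that of its neighbour. Write $\phi$ as a cyclic word, and slide one occurrence of the leaf's letter until the subword $g_pg_q$ appears. Cutting between these two letters, we may assume after conjugation that
$$\phi=g_q\cdots g_p .$$
This does not change $\dim HF(\phi^m)$. It does not change $\Lambda$ either, since $E_i$ and $E_j$ commute for $i\not\sim j$. Put $L=L_q$ and $K=L_p$.

**Step 2: the criterion applies.** Let $m\ge2$ and $\psi=\phi^m$. Then $\psi=g_qw$, where the word $w$ contains $g_q$. By Lemma 5, $wK$ is good. By the last assertion of Lemma 4, $\rho^{\psi K}_{pq}$ is injective. This is condition (1) of Proposition 2.

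Now reverse the signs of all vertices. The new letters are the $g_j^{-1}$, and $\phi^{-1}=g_p^{-1}\cdots g_q^{-1}$ has the form of Step 1 with $p$ and $q$ exchanged. The same argument shows that $\rho^{\psi^{-1}L}_{qp}$ is injective. This is condition (2).

The Lagrangians $L$, $K$, $\psi K$ and $\psi^{-1}L$ lie in $U$. By (F3), their Floer groups and products are the same in $W'$ and in $W$. Proposition 2, applied in $W$, gives
$$\dim HF(\phi^m)\ \ge\ r_q(\phi^mK)\qquad(m\ge2).$$

**Step 3: growth.** Put $a_m=r_q(\phi^mK)$ and $b_m=r_p(\phi^mK)$. By Lemma 5, $\phi^mK$ is good for $m\ge1$, and $a_1,b_1\ge1$.

Apply $\phi$ to $\phi^mK$ one letter at a time, using Lemma 4. No rank ever decreases. The first letter applied is $g_p$, which adds $r_p$ to $r_q$. The last is $g_q$, which adds $r_q$ to $r_p$ and leaves $r_q$ unchanged. Hence
$$a_{m+1}\ge a_m+b_m,\qquad b_{m+1}\ge a_{m+1}+b_m .$$
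By induction, $a_m\ge F_{2m-1}$ and $b_m\ge F_{2m}$. Together with Step 2, this proves $\dim HF(\phi^m)\ge F_{2m-1}$, and in particular $h_{\rm Floer}(\phi)>0$.

For the finer bound, Lemma 4 shows that the vector $(r_i(\phi^mK))_{i\in T}$ equals $P^{m-1}v$, where $v=(r_i(\phi K))_{i\in T}$ is nonnegative and nonzero. Every vertex occurs in $\phi$, so $P$ is entrywise at least the identity plus the adjacency matrix of $T$. Some power of $P$ therefore has only positive entries. By the Perron–Frobenius theorem, $\frac1m\log a_m\to\log\Lambda$.

Step 2 now gives $h_{\rm Floer}(\phi)\ge\log\Lambda$, and the inequality $a_m\ge F_{2m-1}$ gives $\Lambda\ge\frac{3+\sqrt5}2$. ∎

**Remark (non-exact circles).** If $\dim W=2$, one might allow non-exact circles and require only that the product $\phi$ be exact. The bound $h_{\rm Floer}(\phi)\ge\log\Lambda$ still holds, for a topological reason. Since $T$ is a tree, the circles can be oriented so that each $g_j$ acts by $E_j$ on the intersection vectors $(L_i\cdot c)_{i\in T}$ of classes $c\in H_1(W;\mathbb R)$. For $c=[L_p]$ this vector is nonzero, and its nonzero entries have the same sign. So $\phi_*$ has spectral radius at least $\Lambda$ on $H_1(W;\mathbb R)$. The bound follows because $\dim HF(\phi^m)$ is at least the absolute value of the Lefschetz number of $\phi^m$.
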